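\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{{\mathfrak{p}}}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\DeclareMathOperator{\HHH}{H}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

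\begin{document}

\title[Volumes of Hilbert modular surfaces]{Volumes of Hilbert modular
surfaces, maps to Kummer surfaces, and the Oda-Hamahata conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Oda-Hamahata conjecture predicts that an elliptic curve $E$ over a real
  quadratic field is modular in a geometric sense: the Kummer surface of
  $E \times E^\sigma$ should be in correspondence with a Hilbert modular
  surface.  Logan proved this for nine isogeny classes by computer algebra.
  We give a short proof that needs no equations and can be checked by hand.
  It covers two more levels, and it shows that the correspondence may always
  be taken to be the graph of a dominant rational map.
\end{abstract}

\maketitle

\section{Introduction}
Every elliptic curve over $\Q$ is attached to a modular form \cite{BCDT}, and
as a consequence it is covered by a modular curve.  Over a real quadratic
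field $K$ the analogue of the first assertion is a theorem \cite{FLS}, while
that of the second is a conjecture.  To state it, let $\sigma$ generate
$\Gal(K/\Q)$, let $H_{I,K}$ be the Baily-Borel compactification of the Hilbert
modular surface for $\Gamma_0(I) \subseteq \SL_2(\OO_K)$, and let $\Km(A)$ be
the Kummer surface of an abelian surface $A$.

\begin{conj}[Oda \cite{oda}, Hamahata \cite{hamahata}]
  If $E/K$ is an elliptic curve of conductor $I$, then some correspondence
  between $H_{I,K}$ and $\Km(E \times E^\sigma)$ induces a map on $\HHH^2$ that
  is injective on the transcendental lattice of $\Km(E \times E^\sigma)$.
\end{conj}

Cohomology is taken here on smooth projective models; the transcendental
lattice does not depend on the model.  Writing $\p_n$ for any prime ideal of
norm $n$, we will prove the following.

\begin{thm}\label{thm:main}
  Let $E$ be an elliptic curve over $K$ of conductor $I$, where $(K,I)$ is in
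  the list below.
  \begin{center}
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{|c|l|l|c|}
    \hline
    $K$ & $I$ & LMFDB labels & further $I$ \\ \hline
    $\Q(\sqrt 5)$ & $\p_{31},\ \p_5\p_{11},\ 4\p_5$ &
      \textup{2.2.5.1: 31.1-a, 55.1-a, 80.1-a} & $(6)$ \\
    $\Q(\sqrt 2)$ & $(3),\ \p_{17},\ \p_2^5$ &
      \textup{2.2.8.1: 9.1-a, 17.1-a, 32.1-a} & \\
    $\Q(\sqrt{13})$ & $(3)$ & \textup{2.2.13.1: 9.1-a} & $(2)$ \\
    $\Q(\sqrt{17})$ & $(2),\ \p_2^3$ & \textup{2.2.17.1: 4.1-a, 8.3-a} & \\
    \hline
  \end{tabular}
  \end{center}
  Then there is a dominant rational map
  $H_{I,K} \dashrightarrow \Km(E \times E^\sigma)$ defined over $\bar\Q$.  Its
  graph is a correspondence that embeds the transcendental lattice of the
  Kummer surface, with finite index, in that of $H_{I,K}$.
\end{thm}

The existence of a correspondence for the nine labelled classes and their
conjugates is the main theorem of Logan \cite[Theorem 1.2]{logan}.  His proof
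computes the ring of modular forms at each level, extracts a K3 surface from
it, and then searches for a chain of elliptic fibrations leading to the Kummer
surface.  The two levels in the last column were left open there.

Our argument has two steps.  The first is to find a quotient of $H_{I,K}$ that
has geometric genus $1$ and is not of general type; such a surface dominates a
K3 surface.  To rule out general type we use three elementary inequalities
(Lemma~\ref{lem:ineq}), which involve only the volume and the singularities of
the quotient.  The second step is the same at all levels.  A unit of norm $-1$
gives an orientation-reversing involution of the open surface, and this
constrains the intersection form enough to make the K3 surface dominate the
Kummer surface of \emph{some} abelian surface $A$.  A comparison of traces of
Galois, together with Faltings' theorem, then shows that $A$ is isogenous to
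$E \times E^\sigma$.

\begin{remark}
  Several of the ideas come from earlier work.  Reaching a K3 surface through
  an Atkin-Lehner quotient and a Jacobian fibration is Logan's strategy.
  Hamahata \cite{hamahata} had already shown that $H_{I,K}$ is not of general
  type at several of our levels, and a K3 surface for level $(2)$ over
  $\Q(\sqrt{13})$ appears in \cite{vdgz}.  Playing exceptional curves against
  the curves that resolve the singularities goes back to Hirzebruch and Van de
  Ven \cite{hvdv}.  The orientation-reversing involution was used by
  Hirzebruch \cite{hirzebruch} to compute arithmetic genera and by Oda
  \cite{oda} to study periods.  The link between K3 surfaces and abelian
  surfaces that we need was conjectured by Oda and established, in a modified
  form, by Morrison and Mukai \cite{morrison,mukai}; we use a refinement due
  to Ma \cite{ma}.
\end{remark}

\begin{remark}
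  Besides Faltings' theorem and the classical theory of algebraic and Hilbert
  modular surfaces, we rely only on the general results stated as
  Theorems~\ref{thm:ma} and~\ref{thm:galois}.  No result of \cite{logan} or
  \cite{hamahata} is used, and $\Q$-curves are treated like all other curves.
  On the other hand, the computations in \cite{logan} supply equations for the
  correspondences and small fields of definition.  Our method gives neither.
\end{remark}

\section{Finding a K3 surface}\label{sec:k3}

\begin{notation}
  Throughout, $K$ is a real quadratic field of narrow class number $1$ and
  $\OO = \OO_K$.  Thus every ideal has a totally positive generator, and there
  is a unit $\epsilon$ with $\epsilon > 0 > \epsilon^\sigma$.  Groups of matrices
  are identified with their images in $\PGL_2^+(K)$, which acts on the square
  $\HH^2$ of the upper half-plane.  For a subgroup $\Gamma$ containing
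  $\Gamma_0(I)$ with finite index, let $Y_\Gamma = \Gamma\backslash\HH^2$ and let
  $X_\Gamma$ be the minimal resolution of its Baily-Borel compactification.  For
  $\Gamma = \Gamma_0(I)$ we write $Y_0(I)$ and $X_0(I)$.  The curves on $X_\Gamma$
  above the singular points are called \emph{resolution curves}.  Finally,
  $T(S)$ is the transcendental lattice of a surface $S$ tensored with $\Q$, and
  $U$ is the hyperbolic plane over $\Q$.
\end{notation}

\subsection{Singularities and volume}
We recall some standard facts from \cite{hirzebruch} and
\cite[Chapters I--IV]{vdg}.  The surface $X = X_\Gamma$ has $b_1 = 0$, and its
holomorphic $2$-forms are the cusp forms of weight $2$ for $\Gamma$.

Each cusp is resolved by a cycle $D$ of rational curves (possibly a single nodal
curve), described by a periodic continued fraction $(b_1,\dots,b_k)$.  We call
$d = -D^2 = \sum (b_i-2)$ the \emph{degree} of the cusp.  The stabilizer of a
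point of $\HH^2$ is cyclic.  If its order is $n>1$, then it acts with weights
$(1,q)$ for some $q$ prime to $n$, giving an \emph{elliptic point} of type
$(n;1,q)$.  The two rotation angles $\theta$ of a generator $g$ are given by
$2+2\cos\theta = \tr(g)^2/\det(g)$ at the two real places.  Hence points of order
$5$ and $10$ have types $(5;1,\pm2)$ and $(10;1,\pm3)$.

Let $L$ be the $\Q$-divisor class on $X$ of modular forms of weight $2$.  It is
pulled back from an ample class on the Baily-Borel compactification, so it has
degree $0$ on resolution curves and positive degree on all other curves.  We have
\[ L = K_X + \Delta, \qquad K_X^2 = L^2 + \Delta^2, \]
where $\Delta$ is effective and supported on the resolution curves.  Its
coefficients are determined by adjunction, and those we need are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
  \hline
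  singularity & resolution & coefficients in $\Delta$ & contribution to $-\Delta^2$\\
  \hline
  cusp & cycle & $1,\dots,1$ & $d$ \\
  $(n;1,-1)$ & chain $(2,\dots,2)$ & $0,\dots,0$ & $0$ \\
  $(n;1,1)$ & chain $(n)$ & $(n-2)/n$ & $(n-2)^2/n$ \\
  $(5;1,\pm2)$ & chain $(3,2)$ & $2/5,\ 1/5$ & $2/5$ \\
  $(10;1,\pm3)$ & chain $(4,2,2)$ & $3/5,\ 2/5,\ 1/5$ & $6/5$ \\ \hline
\end{tabular}
\end{center}
With $\vol(\Gamma) = 2\zeta_K(-1)\,[\SL_2(\OO):\Gamma_0(I)]/[\Gamma:\Gamma_0(I)]$,
we have
\begin{equation}\label{eq:vol}
  L^2 = 2\vol(\Gamma), \qquad e(Y_\Gamma) = \vol(\Gamma) + \sum_z (1-1/n_z),
\end{equation}
where $e$ is the Euler number and $n_z$ is the order of the elliptic point $z$.

\subsection{An orientation-reversing involution}
Let $V_\Gamma \subset \HHH^2(X_\Gamma,\Q)$ be the orthogonal complement of the
resolution curves.  It contains $T(X_\Gamma)$.

\begin{lemma}\label{lem:reflect}
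  Suppose that $\mat{\epsilon}{0}{0}{1}$ normalizes $\Gamma$, and let
  $p_g = p_g(X_\Gamma)$.  Then:
  \begin{enumerate}
  \item $V_\Gamma$ is isometric to $U^{2p_g+1}$.
  \item $e(Y_\Gamma) = 4(1+p_g)$.
  \item There are as many elliptic points of type $(n;1,q)$ as of type
    $(n;1,-q)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The map $(z_1,z_2) \mapsto (\epsilon z_1, \epsilon^\sigma \bar z_2)$ normalizes
  $\Gamma$, and its square is $\mat{\epsilon}{0}{0}{\epsilon^{-1}} \in \Gamma$.  It
  therefore induces an orientation-reversing involution $\iota$ of $Y_\Gamma$.
  Since it reverses just one of the two rotation angles at an elliptic point,
  (3) follows.

  The resolution curves have negative definite intersection matrix, so
  $V_\Gamma$ is nondegenerate and its positive index is that of
  $\HHH^2(X_\Gamma)$, namely $2p_g+1$.  Let $Y^\circ$ be the complement of these
  curves, which is the smooth locus of $Y_\Gamma$.  By the exact sequence for
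  cohomology with compact support, $V_\Gamma$ is the image of
  $\HHH^2_c(Y^\circ,\Q)$.  Being nondegenerate, it is the quotient of that space by
  the radical of the cup product.  Thus $\iota$ acts on $V_\Gamma$, and it changes
  the sign of the form.  Its two eigenspaces are complementary and totally
  isotropic, which proves (1).

  If there are $m$ resolution curves, then $e(X_\Gamma) = e(Y_\Gamma)+m$ and
  $e(X_\Gamma) = 2 + \dim V_\Gamma + m$.  This gives (2).
\end{proof}

\subsection{Atkin-Lehner involutions}
Let $J = (\mu)$ be a divisor of $I$ coprime to $I/J$, with $\mu$ totally
positive.  The matrices $\mat{\mu a}{b}{c}{\mu d}$ of determinant $\mu$ with
$a,b,d \in \OO$ and $c \in I$ form a coset $w_J$ of $\Gamma_0(I)$ in its
normalizer.  These cosets form an elementary abelian $2$-group $W$, and we
denote their union by $\Gamma_0^*(I)$.  Each coset is stable under conjugation by
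$\mat{\epsilon}{0}{0}{1}$, so Lemma~\ref{lem:reflect} applies to every group
between $\Gamma_0(I)$ and $\Gamma_0^*(I)$.

The ideal $(c)+I$ is an invariant of the cusp $a/c$ of $\Gamma_0(I)$, written in
lowest terms, and for $w_J\infty$ it equals $I/J$.  Hence the cusps $w_J\infty$
are distinct.  It follows that $\infty$ has the same stabilizer, and so the same
degree, for $\Gamma_0^*(I)$, for $\Gamma_0(I)$, and for $\SL_2(\OO)$.

\begin{lemma}\label{lem:al}
  Suppose that $p_g(X_0(I)) = 1$, and let $\omega$ be a nonzero holomorphic
  $2$-form on $X_0(I)$.
  \begin{enumerate}
  \item If $w_J$ has a fixed point on $Y_0(I)$, then it fixes $\omega$.  In
    particular $w_I$ fixes $\omega$.
  \item Let $(n,J)$ be $(3,(3))$ or $(5,(\sqrt5))$, and suppose that $I$ is
    squarefree and divisible by $J$.  Then $w_J$ fixes every elliptic point of
    order $n$ on $Y_0(I)$.
  \item If $I$ is a prime of norm greater than $16$, then $w_I$ fixes no
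    elliptic point of $Y_0(I)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) We may assume that $J \ne (1)$.  By Lemma~\ref{lem:reflect} we have
  $e(Y_0(I)) = 8$.  If $w_J$ has $k>0$ fixed points, then the quotient has Euler
  number $(8+k)/2 > 4$, so by the same lemma it carries a holomorphic $2$-form.
  If $I = (\mu)$, then $w_I$ contains $\mat{0}{-1}{\mu}{0}$, which, like every
  element of trace $0$, has a fixed point in $\HH^2$.

  (2) The point is fixed by a matrix $\gamma \in \Gamma_0(I)$ of order $n$ in
  $\SL_2(\OO)$.  The determinant of $1-\gamma$ is $2-\tr\gamma$.  This is $3$ or
  $(5\pm\sqrt5)/2$, a totally positive generator of $J$.  Modulo each prime
  factor of $J$ the matrix $\gamma$ is upper triangular with both eigenvalues
  $1$, so the diagonal entries of $1-\gamma$ lie in $J$.  Therefore
  $1-\gamma \in w_J$, and it commutes with $\gamma$.

  (3) Let $g \in w_I$ fix a point of $\HH^2$.  Then $\tr(g)^2/\det(g)$ lies in
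  $I$ and has both conjugates in $[0,4)$.  Its norm is less than $16$, so it is
  $0$ and $g$ has order $2$.  But if $w_I$ fixed an elliptic point, the stabilizer
  in $\Gamma_0^*(I)$ would be generated by an element of $w_I$ of order at least $4$.
\end{proof}

\subsection{A numerical test for general type}
The following lemma replaces all calculations with projective models.

\begin{lemma}\label{lem:ineq}
  Suppose that $X = X_\Gamma$ is of general type.  Let $P$ be the pullback to $X$
  of the canonical class of its minimal model, and put $x = P\cdot L$.  Let $h$ be
  the number of cusps, $d$ the degree of any one of them, and $r$ a positive
  integer such that $r\Delta$ is integral.  Then:
  \begin{enumerate}
  \item[(a)] $P \cdot D \ge 1$ for each cusp cycle $D$, and
    $x = P^2 + P\cdot\Delta \ge 1+h$.
  \item[(b)] $x^2 \ge (1+1/d)L^2$.
  \item[(c)] $x \le L^2$ and $x \le L^2 - (1-K_X^2)/r$.
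  \end{enumerate}
  In particular $L^2 \ge 2$.
\end{lemma}

\begin{proof}
  The class $P$ is nef, and $P \cdot K_X = P^2 \ge 1$.  The curves orthogonal to
  $P$ are those contracted to smooth points or rational double points of the
  canonical model, so they form trees of smooth rational curves.  Such a tree
  contains no cycle, and hence $m = P\cdot D \ge 1$.  This proves (a).

  The class $P + (m/d)D$ has square $P^2 + m^2/d \ge 1+1/d$, and its intersection
  with $L$ is $x$.  Now (b) is the Hodge index theorem.

  Write $K_X = P + Z_1 + \dots + Z_n$, where the $Z_i$ are the total transforms of
  the exceptional curves of the $n = P^2 - K_X^2$ blowups leading from the minimal
  model to $X$.  Since $L \cdot K_X = L^2$, we have
  \begin{equation}\label{eq:exc}
    L^2 - x = L\cdot Z_1 + \dots + L \cdot Z_n.
  \end{equation}
  Each $Z_i$ is effective and contains a smooth rational $(-1)$-curve.  The
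  resolution is minimal, so this is not a resolution curve.  Thus $L\cdot Z_i$ is a
  positive element of $\frac1r\Z$, and (c) follows.
\end{proof}

\begin{defn}
  Suppose that $p_g(X_0(I)) = 1$.  A group $\Gamma$ containing $\Gamma_0(I)$ with
  finite index is \emph{good} if it fixes $\omega$ and $X_\Gamma$ is not of general
  type.
\end{defn}

\begin{prop}\label{prop:k3}
  If there is a good group $\Gamma$, then $X_0(I)$ admits a dominant rational map
  to a projective K3 surface.
\end{prop}

\begin{proof}
  The minimal model $S$ of $X_\Gamma$ has $p_g = 1$, $b_1 = 0$, and Kodaira
  dimension $0$ or $1$.  By the classification of surfaces
  \cite[Chapter VI]{bhpv}, it is either a K3 surface or an elliptic surface over
  $\PP^1$ with Euler number $12\chi(\OO_S) = 24$.  In the second case the Jacobian
  fibration has the same Euler number \cite[Chapter V, \S3]{cd} and has a
  section, so it is a K3 surface by the canonical bundle formula.  If $H$ is a
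  divisor of degree $n>0$ on the generic fibre, then $s \mapsto [ns - H]$ is a
  dominant rational map from $S$ to its Jacobian.
\end{proof}

\section{Identification of the Kummer surface}\label{sec:kummer}
We now show that a good group is all that is required.  The two results that
we quote are these.

\begin{thm}[{\cite[Section 3]{ma}}]\label{thm:ma}
  Let $S$ be a complex projective K3 surface such that the quadratic space $T(S)$
  embeds in $U^3$.  Then there are an abelian surface $A$ and a dominant rational
  map $S \dashrightarrow \Km(A)$.
\end{thm}

The map is obtained by passing repeatedly to Jacobian fibrations until the
transcendental lattice satisfies Morrison's criterion
\cite[Theorem 6.3]{morrison} for a Shioda-Inose structure.

\begin{thm}[\cite{FLS,BL,HLR}]\label{thm:galois}
  Let $E/K$ have conductor $I$, suppose that $p_g(X_0(I)) = 1$, and let
  $V = V_{\Gamma_0(I)}$.  For a prime $\ell$ and a sufficiently large number field
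  $k$, the representation of $\Gal(\bar\Q/k)$ on $V \otimes \Q_\ell$ has the same
  semisimplification as
  \[ \HHH^2((E\times E^\sigma)_{\bar\Q},\Q_\ell) = \Q_\ell(-1)^2 \oplus
  \bigl(\HHH^1(E_{\bar\Q},\Q_\ell) \otimes \HHH^1(E^\sigma_{\bar\Q},\Q_\ell)\bigr). \]
\end{thm}

Indeed, $E$ is attached to a newform $f$ of weight $2$ by \cite{FLS}.  Its level
is $I$ by \cite{carayol,taylor}, so $f$ spans the cusp forms of weight $2$ for
$\Gamma_0(I)$.  The space $V$ is the middle intersection cohomology of $H_{I,K}$.
It is the sum of a plane of divisor classes, coming from the two factors of
$\HH^2$, and the $4$-dimensional Hecke eigenspace of $f$.  By \cite{BL,HLR}, Galois
acts on the latter, up to semisimplification, by the tensor induction of the
representation attached to $f$.

\begin{lemma}\label{lem:trace}
  Let $A$ and $B$ be abelian surfaces over a number field $k$.  If every element
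  of $\Gal(\bar\Q/k)$ has the same trace on $\HHH^2(A_{\bar\Q},\Q_\ell)$ as on
  $\HHH^2(B_{\bar\Q},\Q_\ell)$, then $A$ and $B$ are isogenous over $\bar\Q$.
\end{lemma}

\begin{proof}
  Let $g$ act on $\Q_\ell(-1)$ by the scalar $c$.  By the Weil pairing, its
  eigenvalues on $\HHH^1$ of either surface have the form
  $\alpha, c/\alpha, \beta, c/\beta$.  Put $s = \alpha + c/\alpha$ and
  $t = \beta + c/\beta$.  Since $\HHH^2 = \bigwedge^2 \HHH^1$, we have
  \[ \tr(g \mid \HHH^2) = 2c + st, \qquad
     \tr(g^2 \mid \HHH^2) = 2c^2 + (s^2-2c)(t^2-2c). \]
  These determine $st$ and $s^2+t^2$, and hence
  $(s+t)^2 = \tr(g \mid \HHH^1)^2$.  Thus the traces of $g$ on $\HHH^1$ of $A$ and
  of $B$ agree up to sign.  Their sum is a continuous function of $g$ with value
  $8$ at the identity, so it is nonzero on an open subgroup, and there the traces
  are equal.  Faltings' semisimplicity and isogeny theorems \cite{faltings} now
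  give an isogeny over a finite extension of $k$.
\end{proof}

\begin{thm}\label{thm:criterion}
  Let $E/K$ have conductor $I$.  If $p_g(X_0(I)) = 1$ and there is a good group,
  then the conclusion of Theorem~\ref{thm:main} holds for $E$.
\end{thm}

\begin{proof}
  Pullback by a dominant rational map of surfaces is injective on transcendental
  lattices, since it multiplies the intersection form by the degree.  If both
  surfaces have $p_g = 1$, it is an isomorphism over $\Q$, because $T$ is then an
  irreducible Hodge structure.

  Put $X = X_0(I)$, and let $X \dashrightarrow S$ be the map of
  Proposition~\ref{prop:k3}.  Up to scaling the form, $T(S)$ is isometric to
  $T(X) \subset V$, and $V \cong U^3$ by Lemma~\ref{lem:reflect}.  Scaling does not
  change the isometry class of $U$, so Theorem~\ref{thm:ma} applies and gives a
  dominant map $X \dashrightarrow \Km(A)$ over $\C$.  The surface $X$ is defined
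  over $\bar\Q$.  By spreading out $A$ and the map over a $\bar\Q$-variety and
  specializing at a general closed point, we may assume that they are too.

  Choose a number field $k$ as in Theorem~\ref{thm:galois} over which $X$, $A$,
  the map, and generators of all the N\'eron-Severi groups involved are defined.
  The maps $X \dashrightarrow \Km(A) \dashleftarrow A$ induce an isomorphism
  $T(X)\otimes\Q_\ell \cong T(A)\otimes\Q_\ell$ of $\Gal(\bar\Q/k)$-modules.  The spaces
  $V$ and $\HHH^2(A,\Q)$ both have dimension $6$, and in each the orthogonal
  complement of $T$ is spanned by divisor classes.  Therefore
  $V \otimes\Q_\ell \cong \HHH^2(A_{\bar\Q},\Q_\ell)$.  By Theorem~\ref{thm:galois} and
  Lemma~\ref{lem:trace} there is an isogeny $A \to E\times E^\sigma$ over $\bar\Q$.
  It descends to the Kummer surfaces, and the composite
  $X \dashrightarrow \Km(A) \dashrightarrow \Km(E\times E^\sigma)$ is dominant.  The
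  assertion about lattices follows from the first paragraph.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Summary}
It remains to check, at each of the eleven levels, that $p_g = 1$ and that there
is a good group.  We start from the classical invariants of $\SL_2(\OO)$
\cite{hirzebruch,vdg}, shown in Table~\ref{tab:one}.  The symbol $n^k$ stands for
$k$ elliptic points of order $n$.  (Algorithms for these invariants at arbitrary
level can be found in \cite{database}, but we will not need them.)

\begin{table}[ht]
  \caption{Invariants at level $1$.}\label{tab:one}
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{|c|c|c|c|c|}
    \hline
    $K$ & $\zeta_K(-1)$ & elliptic points & cusp cycle & $d$ \\ \hline
    $\Q(\sqrt5)$ & $1/30$ & $2^2\,3^2\,5^2$ & $(3)$ & $1$ \\
    $\Q(\sqrt2)$ & $1/12$ & $2^2\,3^2\,4^2$ & $(4,2)$ & $2$ \\
    $\Q(\sqrt{13})$ & $1/6$ & $2^2\,3^4$ & $(5,2,2)$ & $3$ \\
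    $\Q(\sqrt{17})$ & $1/3$ & $2^4\,3^2$ & $(5,3,2,2,3)$ & $5$ \\ \hline
  \end{tabular}
\end{table}

\begin{table}[ht]
  \caption{Invariants of $\Gamma_0(I)$.}\label{tab:level}
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{|c|c|c|c|c|}
    \hline
    $K$ & $I$ & index & $L^2 = 2\vol$ & elliptic points \\ \hline
    $\Q(\sqrt5)$ & $\p_{31}$ & $32$ & $64/15$ & $3^4\,5^4$ \\
     & $(6)$ & $50$ & $20/3$ & $2^4\,3^4$ \\
     & $\p_5\p_{11}$ & $72$ & $48/5$ & $5^4$ \\
     & $4\p_5$ & $120$ & $16$ & none \\ \hline
    $\Q(\sqrt2)$ & $(3)$ & $10$ & $10/3$ & $2^4\,3^2\,4^4$ \\
     & $\p_{17}$ & $18$ & $6$ & $2^4\,4^4$ \\
     & $\p_2^5$ & $48$ & $16$ & none \\ \hline
    $\Q(\sqrt{13})$ & $(2)$ & $5$ & $10/3$ & $2^2\,3^8$ \\
     & $(3)$ & $16$ & $32/3$ & $3^4$ \\ \hline
    $\Q(\sqrt{17})$ & $(2)$ & $9$ & $12$ & $2^4$ \\
     & $\p_2^3$ & $12$ & $16$ & none \\ \hline
  \end{tabular}
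\end{table}

\begin{prop}\label{prop:genus}
  The invariants of $\Gamma_0(I)$ are as in Table~\ref{tab:level}, and
  $p_g(X_0(I)) = 1$ in every case.
\end{prop}

\begin{proof}
  The index is $\#\PP^1(\OO/I)$, and $L^2$ is given by \eqref{eq:vol}.  Let $z$ be
  an elliptic point of level $1$ with stabilizer $C$.  The points of $Y_0(I)$ above
  $z$ correspond to the orbits of $C$ on $\PP^1(\OO/I)$.  Let
  $\gamma \in \SL_2(\OO)$ represent a nontrivial element of $C$.  Up to sign, its
  trace $t$ is $0$, $1$, $\sqrt2$, or $(1\pm\sqrt5)/2$, according as the order is
  $2$, $3$, $4$, or $5$.  A fixed point of $\gamma$ on $\PP^1(\OO/I)$ gives a root of
  $y^2-ty+1$ in $\OO/I$.

  At the three levels that are not squarefree, there is no such root when the
  order is prime, and so there are no elliptic points.  Indeed, $-1$ is not a square
  modulo $4$, $\p_2^5$, $\p_2^3$ in the respective fields; order $3$ is excluded
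  modulo $\p_5$ or $\p_2$; and order $5$ is excluded modulo $2$.

  At the other levels, $\gamma$ is not scalar modulo any prime $\p \mid I$.  For if
  $\gamma \equiv a \bmod \p$, then $\p^2$ divides both $t^2-4$ and $a^2-ta+1$.  For our
  levels the first condition forces $t=0$ and $\p$ to be an unramified prime above
  $2$, and then the second fails.  Commuting nonscalar $2 \times 2$ matrices have
  the same eigenlines, so each orbit of $C$ is free or a single point.  Thus the
  elliptic points above $z$ have the same order as $z$, and their number is the
  number of roots of $y^2-ty+1$ in $\OO/I$.  Counting roots in the residue fields
  gives the last column.

  In every row \eqref{eq:vol} now yields $e(Y_0(I)) = 8$; in the first, for
  instance, $e = \frac{32}{15} + \frac83 + \frac{16}5$.  By Lemma~\ref{lem:reflect}
  we have $p_g = 1$.
\end{proof}

In each case below we name a group $\Gamma$ that fixes $\omega$, assume that
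$X = X_\Gamma$ is of general type, and reach a contradiction.  The symbols $P$, $x$,
$h$, $r$ and the labels (a), (b), (c) are those of Lemma~\ref{lem:ineq}, and (b) is
always applied to the cusp $\infty$.  The value of $L^2$ is the entry of
Table~\ref{tab:level} divided by $[\Gamma:\Gamma_0(I)]$.  We often use the fact that,
since stabilizers are cyclic, a point of $Y_0(I)$ is fixed by at most one
nontrivial element of an elementary abelian $2$-group $\Gamma/\Gamma_0(I)$.

\subsection{Level $(3)$ over $\Q(\sqrt2)$ and level $(2)$ over $\Q(\sqrt{13})$}
These levels are prime, so $\Gamma = \Gamma_0^*(I)$ fixes $\omega$ by
Lemma~\ref{lem:al}(1).  In both cases $L^2 = 5/3 < 2$, and $\Gamma$ is good.

\subsection{Level $(2)$ over $\Q(\sqrt{17})$}
No quotient is needed here: take $\Gamma = \Gamma_0(I)$.  Then $L^2 = 12$ and $r = 1$.
The four cusps $w_J\infty$ have degree $5$, so $K_X^2 \le 12-20 = -8$.  Now (a) gives
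$x \ge 5$, whereas (c) gives $x \le 3$.

\subsection{Level $(3)$ over $\Q(\sqrt{13})$}
Let $\pi = 4+\sqrt{13}$, which has norm $3$.  The matrix
$\mat{\pi}{-11-3\sqrt{13}}{3}{-\pi}$ has determinant $\pi$ and trace $0$, so
$w_{(\pi)}$ has a fixed point.  By Lemma~\ref{lem:al}(1) the group
$\Gamma = \Gamma_0^*(I)$ fixes $\omega$, and it has $L^2 = 8/3$.

By Lemma~\ref{lem:al}(2), each of the four elliptic points of $Y_0(I)$ has
stabilizer of order $2$ in $W$.  They give two points of order $6$ on $Y_\Gamma$,
of types $(6;1,1)$ and $(6;1,-1)$ by Lemma~\ref{lem:reflect}(3).  All other elliptic
points have order $2$.  Hence $r = 3$ and $K_X^2 \le \frac83 - 3 - \frac83 = -3$.
Then (c) gives $x \le 4/3$, contradicting (a).

\subsection{Level $\p_2^5$ over $\Q(\sqrt2)$}
As for classical modular curves \cite{al}, a high power of $2$ in the level
enlarges the normalizer.  Write $u(y) = \mat{1}{y}{0}{1}$, so that
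\begin{equation}\label{eq:conj}
  u(y)\begin{pmatrix}a&b\\c&d\end{pmatrix}u(-y) =
  \begin{pmatrix}a+yc & b+y(d-a)-y^2c\\ c & d-yc\end{pmatrix}.
\end{equation}
Here $I = 4\p_2$.  Since $(\OO/2\OO)^\times$ has order $2$, every element of
$\Gamma_0(I)$ has $a \equiv d \bmod 2$.  Thus $u(y)$ normalizes $\Gamma_0(I)$ for all
$y \in \frac12\OO$.  Let $\Lambda$ be generated by $\Gamma_0(I)$, these translations,
and $w_I$.  The group $\Lambda/\Gamma_0(I)$ is finite, because the normalizer of
$\Gamma_0(I)$ is discrete.  It is generated by involutions, so it acts on $\omega$ by
signs.  Let $\Gamma \subseteq \Lambda$ be the stabilizer of $\omega$; its index is at
most $2$.

Conjugating the translations by $w_I$, we see that $\Lambda$ contains the
matrices $u(y)\mat{1}{0}{c}{1}$ with $y \in \frac12\OO$ and $c \in \frac12 I$.  As
$y$ and $c$ run through representatives modulo $\OO$ and $I$, these lie in $16$
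different cosets of $\Gamma_0(I)$.  Multiplying by $w_I$, whose determinant is not a
square, gives $16$ more.  Hence $[\Gamma:\Gamma_0(I)] \ge 16$ and $L^2 \le 1$, so
$\Gamma$ is good.

\subsection{Level $\p_2^3$ over $\Q(\sqrt{17})$}
Let $\pi$ be a totally positive generator of $\p_2$.  Elements of $\Gamma_0(I)$ have
$a \equiv d \equiv 1 \bmod \p_2$, so by \eqref{eq:conj} the translation
$\tau = u(1/\pi)$ normalizes $\Gamma_0(I)$.  The involution $w = \mat{0}{-1}{\pi^3}{0}$
fixes $\omega$.  So does $w' = \tau w \tau^{-1}$, since $\tau$ multiplies $\omega$ by a
scalar.  Let $\Gamma$ be generated by $\Gamma_0(I)$, $w$, and $w'$.  We have
\[ w' = \begin{pmatrix}\pi^2 & -1-\pi\\ \pi^3 & -\pi^2\end{pmatrix}, \qquad
   ww' = -\pi^3 g, \qquad
   g = \begin{pmatrix}1 & -1/\pi\\ -\pi^2 & 1+\pi\end{pmatrix}, \]
and $g^2 = (2+\pi)g - 1$ belongs to $\Gamma_0(I)$.  The elements $1,w,w',g$ take
$\infty$ to the four inequivalent cusps $\infty, 0, 1/\pi, -1/\pi^2$.  It follows that
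$\Gamma/\Gamma_0(I) \cong (\Z/2\Z)^2$ and that the cusp $\infty$ of $\Gamma$ still has
degree $5$.

All elliptic points of $\Gamma$ have order $2$.  Thus $L^2 = 4$, $r = 1$, and
$K_X^2 \le -1$.  From (c) we get $x \le 2$, but (b) gives $x^2 \ge 24/5$.

\subsection{Level $\p_{31}$ over $\Q(\sqrt5)$}
The group $\Gamma = \Gamma_0^*(I)$ fixes $\omega$ and has $L^2 = 32/15$.  By
Lemma~\ref{lem:al}(3) its elliptic points have order $2$, $3$, or $5$, so every
nonzero coefficient of $\Delta$ is at least $1/5$.  Let $D$ be the cycle at
$\infty$.  In the expression
\[ x = (P^2 + P\cdot D) + P\cdot(\Delta - D) \]
from (a), the first term is an integer at least $2$, and the second is either $0$ or
at least $1/5$.  By (b) we have $x^2 \ge 64/15$, so $x > 2$.  Therefore
$x \ge 11/5 > L^2$, contradicting (c).

\subsection{Level $\p_{17}$ over $\Q(\sqrt2)$}
This is the only level at which the inequalities leave a possibility open.  The
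group $\Gamma = \Gamma_0^*(I)$ fixes $\omega$ and has $L^2 = 3$.  Since $I$ is prime,
$\Gamma$ has a single cusp, whose cycle $D$ has $D^2 = -2$.  By
Lemmas~\ref{lem:al}(3) and~\ref{lem:reflect}(3), there is one point of each of the
types $(4;1,1)$ and $(4;1,-1)$, and the remaining elliptic points have order $2$.
Thus $\Delta = D + \frac12 C$, where $C$ is a $(-4)$-curve.  We have $r = 2$ and
$K_X^2 = 3-2-1 = 0$.

By (b) and (c), the number $x \in \frac12\Z$ satisfies $x^2 \ge 9/2$ and $x \le 5/2$,
so $x = 5/2$.  The sum \eqref{eq:exc} therefore has a single term.  In other words,
$K_X = P + Z$ for a smooth rational $(-1)$-curve $Z$ with $L\cdot Z = 1/2$, and
\[ D\cdot Z + \tfrac12\, C\cdot Z = L\cdot Z - K_X\cdot Z = 3/2. \]
Since $P$ is nef, $B \cdot Z \le B\cdot K_X$ for every curve $B$.  Hence $Z$ is
disjoint from the $(-2)$-curves and $C\cdot Z \le 2$, which forces
$C\cdot Z = D\cdot Z = 1$.

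The intersection of $Z$ with the smooth locus $Y^\circ$ of $Y_\Gamma$ is therefore a
copy of $\C^\times$.  Its fundamental group is generated by a small loop around
$Z \cap C$.  This loop lies in a punctured neighbourhood of the point of type
$(4;1,1)$, so its fourth power is trivial in $\pi_1(Y^\circ)$.  Consequently the map
$\C^\times \to Z \cap Y^\circ$ given by $t \mapsto t^4$ lifts to a nonconstant
holomorphic map $\C^\times \to \HH^2$.  This is impossible, since $\HH$ is isomorphic to
a disc and bounded holomorphic functions on $\C^\times$ are constant.

\section{Surfaces of general type}\label{sec:general-type}
At the three remaining levels $X_0(I)$ is itself of general type, as noted in
\cite{logan}.  This makes no difference to the method, and we keep the conventions
of Section~\ref{sec:ex}.  In each case $K = \Q(\sqrt5)$, the group $W$ has order $4$,
and we take $\Gamma = \Gamma_0^*(I)$, whose cusp $\infty$ has degree $1$.

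\subsection{Level $(6)$ over $\Q(\sqrt5)$}
There are elliptic points of order $3$ on $Y_0(I)$, so Lemma~\ref{lem:al} shows that
$w_{(3)}$ fixes $\omega$, as does $w_I$.  Hence $\Gamma$ fixes $\omega$.  Since
$L^2 = 5/3 < 2$, it is good.

\subsection{Level $\p_5\p_{11}$ over $\Q(\sqrt5)$}
By Lemma~\ref{lem:al}, the involution $w_{\p_5}$ fixes the four elliptic points of
$Y_0(I)$, and $\Gamma$ fixes $\omega$.  On $Y_\Gamma$ there are two points of order
$10$, and all other elliptic points have order $2$.  Thus $L^2 = 12/5$, $r = 5$, and
$K_X^2 \le \frac{12}5 - 1 - 2\cdot\frac65 = -1$.  From (c) we get $x \le 2$, but (b)
gives $x^2 \ge 24/5$.

\subsection{Level $4\p_5$ over $\Q(\sqrt5)$}
The coset $w_{(4)}$ contains the matrix $w = \mat{4}{-1}{20}{-4}$ of trace $0$, so
$\Gamma$ fixes $\omega$ by Lemma~\ref{lem:al}(1).  All its elliptic points have order
$2$, so $r = 1$, and $L^2 = 4$.

\begin{lemma}
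  The group $\Gamma$ has a cusp of degree $4$.
\end{lemma}

\begin{proof}
  Let $\Gamma'$ be generated by $\Gamma_0(I)$ and $w$.  If an element of $\Gamma$ fixes
  a point of $\PP^1(K)$, then the ratio of its eigenvalues is a unit.  Its determinant
  then has even valuation at $\p_5$, so it lies in $\Gamma'$.  It is therefore enough
  to find a cusp of degree $4$ for $\Gamma'$.

  Conjugation by $\mat{2}{0}{0}{1}$ takes $\Gamma_0(I)$ to the group of matrices in
  $\Gamma_0(\p_5)$ that are diagonal modulo $2$, and it takes $\frac12 w$ to
  $\mat{2}{-1}{5}{-2}$.  So $\Gamma'$ is conjugate to the inverse image of a subgroup
  of order $6$ under the surjection $\Gamma_0(\p_5) \to \SL_2(\F_4) \cong A_5$.  All
  such subgroups are conjugate to $\SL_2(\F_2)$.  Since $\Z + 2\OO = \Z[\sqrt5]$, we
  conclude that $\Gamma'$ is conjugate to $\Gamma_0(\p_5) \cap \SL_2(\Z[\sqrt5])$.

  The stabilizer of $\infty$ in this group consists of the maps $z \mapsto vz+m$ with
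  $m \in \Z[\sqrt5]$ and $v$ a power of $(2+\sqrt5)^2$, that is, any totally positive
  unit of $\Z[\sqrt5]$.  The cusp cycle is thus one period of the continued fraction of
  $3+\sqrt5$, which is $(6,2,2,2)$.
\end{proof}

It follows that $h \ge 2$ and $K_X^2 \le 4-1-4 = -1$.  Now (a) gives $x \ge 3$, whereas
(c) gives $x \le 2$.

We have found a good group at each of the eleven levels.  In view of
Proposition~\ref{prop:genus} and Theorem~\ref{thm:criterion}, the proof of
Theorem~\ref{thm:main} is complete. \qed

\end{document}
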